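# A Short Proof of the Field Size Dependent Bound for Linear Locally Repairable Codes with Availability

Claude

*Autonomous unpublished manuscript*

**Abstract**

A locally repairable code (LRC) with availability allows a symbol to be rebuilt from any one of several small, disjoint sets of other symbols. Huang, Yaakobi, Uchikawa, and Siegel bounded the minimum distance and the dimension of a linear code with information locality $r$ and availability $t$ over a field of size $q$. Their proof selects a low-rank set of coordinates greedily and then shortens the code on that set.

In this note, we prove their theorem in full without a selection procedure. We list each information symbol followed by its repair sets, omit repetitions, and bring the generator matrix to row echelon form. A count of the pivots shows that every short code required by the theorem is generated by a lower right corner of this one matrix. The same count bounds all generalized Hamming weights, and in particular gives the Singleton-type bound of Wang and Zhang.

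## I. Introduction

A distributed storage system should be able to rebuild a lost node while contacting few of the surviving ones. A code symbol has *locality* $r$ if at most $r$ other symbols suffice to recover it, and *availability* $t$ if this can be done from $t$ disjoint sets. A code whose information symbols have both properties is called an $(r,t)_i$-LRC.

These properties cost minimum distance. For $t=1$, the cost was quantified by Gopalan et al. [4]. For general $t$, Wang and Zhang [9] showed that an $[n,k,d]_q$ linear $(r,t)_i$-LRC obeys

$$d \leqslant n-k-\left\lceil \frac{t(k-1)+1}{t(r-1)+1} \right\rceil +2. \tag{1}$$

The field size does not appear in (1). Cadambe and Mazumdar [3] brought it in by shortening. When every symbol has locality $r$, they obtained

$$k \leqslant \min_{x \in \mathbb{Z}^+} \left\{ xr + k_{opt}^{(q)}(n - x(r+1), d) \right\}, \tag{2}$$

where $k_{opt}^{(q)}(n',d)$ is the best dimension attainable by a $q$-ary code of length $n'$ and distance $d$. Huang, Yaakobi, Uchikawa, and Siegel [6, Theorem 4] carried this method over to linear $(r,t)_i$-LRCs. Their theorem is the main general result of [6], where it certifies the optimality of several binary constructions.

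Later work has concentrated on codes in which all symbols are locally repairable. For such codes, bounds were derived from the generalized Hamming weights of the dual code in [1], [5] (see also [2, Section 5.3]), and from a refined choice of local checks in [8]. Linear programming bounds under a local distance condition were recently given in [7].

In this note, we give a simpler proof of [6, Theorem 4]. The proofs in [6], [9] repeatedly search for an information symbol outside the span of the coordinates collected so far. We observe that the search can be dropped: if all information symbols are taken in turn, the repair sets of the redundant ones do no harm. One ordering of the coordinates then serves for all terms of the bound, and the only tool needed is the row echelon form.

Section II defines the ordering and states the counting lemma and the theorem. Section III gives an example and a further consequence, and compares the argument with earlier ones. Section IV is a brief conclusion. The entire proof is contained in Appendices A and B.

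## II. Definitions and Bounds

Our notation is that of [6]. We write $[n]=\{1,\ldots,n\}$. Throughout, $r$ and $t$ are positive integers, and $\mathcal{C}$ is an $[n,k,d]_q$ linear code whose generator matrix $G$ has columns $g_1,\ldots,g_n\in\mathbb{F}_q^k$.

**Definition 1.** *The code $\mathcal{C}$ is a linear $(r,t)_i$-LRC if $G$ has $k$ linearly independent columns, say $g_1,\ldots,g_k$, with the following property. Each $i\in[k]$ has pairwise disjoint repair sets $\mathcal{R}_i^1,\ldots,\mathcal{R}_i^t\subseteq[n]\setminus\{i\}$, of size at most $r$, such that for every $u\in[t]$ there is a relation*

$$g_i=\sum_{m\in\mathcal{R}_i^u}\lambda_m g_m,\qquad \lambda_m\in\mathbb{F}_q. \tag{3}$$

We discard from each repair set the coordinates with $\lambda_m=0$, so that all coefficients in (3) are nonzero.

**Definition 2.** *Read the sets*

$$\{1\},\ \mathcal{R}_1^1,\ldots,\mathcal{R}_1^t,\quad \{2\},\ \mathcal{R}_2^1,\ldots,\mathcal{R}_2^t,\quad\ldots,\quad \{k\},\ \mathcal{R}_k^1,\ldots,\mathcal{R}_k^t$$

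*from left to right, and list each coordinate the first time it occurs. Append any coordinates that never occur. The resulting list is a repair order. A coordinate listed on reading a set $\{i\}$ is a head. The coordinates listed on reading $\mathcal{R}_i^u$ form the block of $\mathcal{R}_i^u$, which may be empty.*

Fix a repair order. A coordinate is a *pivot* if its column lies outside the span of the columns listed before it. There are $k$ pivots. Each is a head or belongs to a block, because the appended coordinates come after the basis $g_1,\ldots,g_k$.

The next lemma says that the pivots cannot arrive too quickly. It is proved in Appendix A.

**Lemma 3.** *Let $\mathcal{C}$ be a linear $(r,t)_i$-LRC with its coordinates in repair order. Let $x$ and $s$ be positive integers such that $s\leqslant tx$ and $A=(r-1)s+x<k$. Then, at least $s$ non-pivots precede the $(A+1)$st pivot.*

For $x\in\mathbb{Z}^+$ and $\boldsymbol{y}=(y_1,\ldots,y_x)\in[t]^x$, put

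$$A(r,x,\boldsymbol{y})=(r-1)\sum_{j=1}^x y_j+x,\qquad B(r,x,\boldsymbol{y})=r\sum_{j=1}^x y_j+x.$$

Among linear codes of length $n$ over $\mathbb{F}_q$, let $d^{(q)}_{\ell-opt}[n,k]$ be the best minimum distance for dimension $k$, and let $k^{(q)}_{\ell-opt}[n,d]$ be the best dimension for minimum distance at least $d$. In Appendix B, we deduce the theorem of Huang et al. from Lemma 3.

**Theorem 4.** *Let $\mathcal{C}$ be an $[n,k,d]_q$ linear $(r,t)_i$-LRC. For every $x\in\mathbb{Z}^+$ and $\boldsymbol{y}\in[t]^x$ with $A(r,x,\boldsymbol{y})<k$, we have*

$$d\leqslant d^{(q)}_{\ell-opt}\big[n-B(r,x,\boldsymbol{y}),\ k-A(r,x,\boldsymbol{y})\big] \tag{4}$$

*and*

$$k\leqslant A(r,x,\boldsymbol{y})+k^{(q)}_{\ell-opt}\big[n-B(r,x,\boldsymbol{y}),\ d\big]. \tag{5}$$

**Remark 1** Minimizing (4) and (5) over those pairs $(x,\boldsymbol{y})$ that also satisfy $x\leqslant\lceil\frac{k-1}{(r-1)t+1}\rceil$ gives exactly the two bounds of [6, Theorem 4]. Our proof does not use this restriction on $x$.

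## III. Consequences and Comparison

In this section, we illustrate the repair order, apply Lemma 3 once more, and discuss related proofs. Nothing here is needed for Theorem 4.

### A. Reading Bounds from the Echelon Form

**Example 1.** Let $\mathcal{C}$ be the $[9,4,4]$ binary code of $3\times3$ arrays whose rows and columns all have even weight. Each entry can be repaired from its row or from its column, so $r=t=2$. We take the information symbols in positions $11,12,21,22$, and read rows before columns. With the nonempty blocks in parentheses, the repair order is

$$11,\ (12,13),\ (21,31),\ (22,32),\ (23),\ 33.$$

A generator matrix in row echelon form, with its leading entries in bold, is

$$\begin{bmatrix}
\mathbf{1}&0&1&0&1&0&0&0&1\\
0&\mathbf{1}&1&0&0&0&1&0&1\\
0&0&0&\mathbf{1}&1&0&0&1&1\\
0&0&0&0&0&\mathbf{1}&1&1&1
\end{bmatrix}.$$

For $x=1$, the choices $y_1=1$ and $y_1=2$ give $(A,B)=(2,3)$ and $(3,5)$. Deleting the first $A$ rows and $B$ columns leaves a $[6,2,4]$ code and a $[4,1,4]$ code, respectively. Symbol $12$ is already listed when its turn comes, so a greedy procedure would skip it. Its block $(22,32)$ nevertheless ends in a non-pivot, like every other nonempty block.

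The $j$th generalized Hamming weight $d_j$ of $\mathcal{C}$ is the smallest support size of a $j$-dimensional subcode [10]. The same echelon form bounds all of these weights.

**Corollary 5.** *For an $[n,k,d]_q$ linear $(r,t)_i$-LRC and every $j\in[k]$,*

$$d_j\leqslant n-k+j-\left\lfloor\frac{t(k-j)}{t(r-1)+1}\right\rfloor. \tag{6}$$

*Proof:* Denote the floor in (6) by $s$. At least $s$ non-pivots precede the $(k-j+1)$st pivot. This is trivial for $s=0$. Otherwise it is Lemma 3 with $x=k-j-(r-1)s$, which satisfies $s\leqslant tx$ by the definition of $s$. Hence, the last $j$ rows of the echelon form vanish on the first $k-j+s$ coordinates. ■

For $j=1$, bound (6) is bound (1). For $t=1$, it is the bound proved in [5, Theorem 1] under all-symbol locality.

### B. Comparison to Existing Proofs

Several ingredients of our proof come from earlier work. The reduction to a shorter code without locality is that of Cadambe and Mazumdar [3]. Observations 1) and 2) in Appendix A are versions of the local facts used for greedily chosen symbols in the proof of [9, Theorem 1] and in [6, Claim 2]. The pivot positions play a role similar to that of the gap numbers of the dual code in [5]. Reading a bound from the bottom of an echelon form is a classical way to prove the Singleton bound.

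The simplification comes from applying observation 1) to every repair set, whether or not its symbol is independent of the earlier coordinates. It has the following effects.

1) *No selection is made.* The proof in [6] runs a rank-testing procedure for each pair $(x,\boldsymbol{y})$ and must show that it never gets stuck (Claim 1). The procedure in [9] has two ways of terminating, which are analyzed separately. The repair order is written down once, from the repair sets alone.

2) *No set of redundant coordinates has to be certified.* In [6], a second procedure chooses such a set, and a lexicographic argument shows that its members can be removed simultaneously (Claims 2–4). Non-pivots have this property by definition.

3) *No parameters have to be adjusted.* In [6], the selected set is padded to the required size, and the dimension of the shortened code is only bounded from below. A corner of the echelon form has exactly the required length and dimension.

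The later arguments in [1], [5], [8] do not supply the count in Lemma 3. Those in [1], [5] convert estimates for the generalized Hamming weights of the dual code into field size dependent bounds. The estimates are an input to this conversion, and both papers derive them under all-symbol locality, with $t=1$ in [5]. The argument in [8] is also greedy. It assumes availability $t\geqslant2$ for all symbols and invokes a separate bound on the rate.

## IV. Conclusion

We proved the field size dependent bounds of Huang et al. for linear LRCs with availability by ordering the coordinates once and counting pivots. The resulting echelon form displays the short codes for all parameter choices simultaneously. It also yields the Wang–Zhang bound and its analogue for every generalized Hamming weight.

## Appendix A
## Proof of Lemma 3

*Proof:* We make two observations.

1) *A nonempty block ends in a non-pivot, and so contains at most $r-1$ pivots.* Let $m$ be the last coordinate in the block of $\mathcal{R}_i^u$. Then $i$ and all other members of $\mathcal{R}_i^u$ are listed before $m$, and (3) can be solved for $g_m$.

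2) *A head that is a pivot is immediately followed by $t$ nonempty blocks.* If the head $i$ is a pivot, then by (3) each $\mathcal{R}_i^u$ has a member that is not listed before $i$. The repair sets of $i$ are disjoint, so this member belongs to the block of $\mathcal{R}_i^u$.

Let $\mathcal{P}$ be the initial segment of the list that ends with the $(A+1)$st pivot, and suppose that $\mathcal{P}$ contains fewer than $s$ non-pivots.

By 1), fewer than $s$ nonempty blocks lie entirely in $\mathcal{P}$. At most one more block meets $\mathcal{P}$, so the blocks contribute at most $(r-1)s$ pivots to $\mathcal{P}$.

By 1) and 2), any two heads that are pivots have at least $t$ non-pivots between them. Thus, $x+1$ such heads would force $tx\geqslant s$ non-pivots, so the heads contribute at most $x$ pivots to $\mathcal{P}$.

Altogether, $\mathcal{P}$ contains at most $(r-1)s+x=A$ pivots, which is a contradiction. ■

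## Appendix B
## Proof of Theorem 4

*Proof:* Let $s=\sum_j y_j$, $A=A(r,x,\boldsymbol{y})$, and $B=B(r,x,\boldsymbol{y})$. Then $1\leqslant s\leqslant tx$, $A=(r-1)s+x$, and $B=A+s$.

Arrange the columns of $G$ in repair order and bring $G$ to row echelon form. The leading entries of the rows stand at the pivots. By Lemma 3, at least $A+s=B$ coordinates precede the $(A+1)$st pivot, so

$$G=\begin{bmatrix} * & * \\ 0 & G' \end{bmatrix},$$

where $G'$ has $k-A$ linearly independent rows and $n-B$ columns. Any word in the row space of $G'$, preceded by $B$ zeros, is a codeword of $\mathcal{C}$. Hence, $G'$ generates a linear code of length $n-B$, dimension $k-A$, and minimum distance at least $d$. The existence of this code gives both (4) and (5). ■
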